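# Sum-Rule Bounds on Power Corrections and Lepton Universality Ratios in $B_s\to D_s^{**}\ell\nu_\ell$ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions for the ratios $R_{D_s^{**}}$ at $\mathcal O(\alpha_s,\Lambda/m_Q)$ depend on three subleading Isgur-Wise functions, $\zeta_1$, $\tau_1$ and $\tau_2$, which are currently fitted to data. We bound all three at every recoil. The bounds involve the slope and curvature of the elastic Isgur-Wise function and the $1/m_Q$ mass shift of the excited meson. Numerically, $|\zeta_1|\le0.42$ GeV, which excludes the value $0.95$ GeV behind the recent prediction $R_{D_{s0}^*}=0.158(20)$. We then derive two-sided bounds on each $R_{D_s^{**}}$ in terms of the light-lepton distribution of the same mode. They hold for arbitrary form factor shapes and chromomagnetic corrections, and do not use $SU(3)$ symmetry. For a representative distribution, their half-widths are $9\%$, $8\%$, $2.4\%$ and $5\%$ for $D_{s0}^*$, $D_{s1}^*$, $D_{s1}$ and $D_{s2}^*$. The bounds extend to scalar new physics.

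## 1 Introduction

The measured ratios $R(D^{(*)})$ lie above their Standard Model (SM) values, and other $b\to c\tau\nu_\tau$ channels are needed to test this excess. The four narrow mesons $X=D_{s0}^*,D_{s1}^*,D_{s1},D_{s2}^*$ offer such a test through
$$R_X=\frac{\Gamma(B_s\to X\tau\nu_\tau)}{\Gamma(B_s\to X\ell\nu_\ell)},\qquad \ell=e,\mu .$$

Their form factors are known in Heavy Quark Effective Theory (HQET) through $\mathcal O(\alpha_s,\Lambda/m_Q)$ [1–3]. Jain, Kumar, Mawlong and Sahoo [4] recently fitted the HQET parameters to $B\to D^{**}$ data and, after a $z$-expansion, obtained
$$R_{D_{s0}^*}=0.158(20),\quad R_{D_{s1}^*}=0.045(5),\quad R_{D_{s1}}=0.073(4),\quad R_{D_{s2}^*}=0.066(9). \tag{1.1}$$
These values assume $SU(3)$ symmetry, linear leading Isgur-Wise (IW) functions, constant subleading functions and no chromomagnetic terms. QCD sum rules provide estimates of $\tau_{1,2}$ [5] and of the $D_{s0}^*$ form factors [6], but we know of no model-independent bounds on $\zeta_1$ or $\tau_{1,2}$. Ref. [7] finds that the form factors are still too uncertain for robust tests of new physics (NP).

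This work supplies such bounds, eq. (3.6), and turns them into bounds on $R_X$, eq. (4.3). Several ingredients are borrowed. The state $\boldsymbol\sigma\cdot\boldsymbol\pi|X\rangle$ is familiar from zero-recoil sum rules [8]. Le Yaouanc, Oliver and Raynal developed the curvature sum rules and the Lorentz-group description of IW functions [9, 10]. The closest argument is that of Jugeau et al. [11], who applied complete sets of states and the Schwarz inequality to $1/m_Q$ terms in $B\to D^{(*)}$. The idea of predicting a tau rate from light-lepton data is also established [12].

Like ref. [4], we neglect terms of order $\Lambda^2/m_Q^2$, $\alpha_s\Lambda/m_Q$ and $\alpha_s^2$. The light-lepton distributions in $B_s\to X$ have not been measured. We can therefore give the widths of our intervals now, but their positions are only illustrative.

Section 2 defines the amplitudes, and section 3 bounds the subleading functions. Section 4 contains the SM results, section 5 treats scalar NP, and section 6 concludes.

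## 2 Theoretical Framework

### 2.1 Hadronic Matrix Elements

Let $M,v$ and $m,v'$ be the masses and velocities of $B_s$ and $X$, and let $J$ be the spin of $X$. We write
$$w=v\cdot v'=\cosh\theta,\qquad c=\cosh\frac\theta2,\quad s=\sinh\frac\theta2,\quad t=\frac sc,\qquad u=\frac{M+m}{M-m}\,t .$$
Then $q^2=(M-m)^2c^2(1-u^2)$, with $0\le u\le1$.

For $X$ of helicity zero, only the vector current contributes if $J=1$, and only the axial current if $J=0,2$. Its matrix element has the form
$$2\sqrt{Mm}\left[a_+\frac{(v+v')^\mu}{2c}+a_-\frac{(v-v')^\mu}{2s}\right]. \tag{2.1}$$
One coefficient, $L$, survives in the heavy quark limit, while the other, $S$, vanishes. Contraction with the $W^*$ polarization vectors gives the reduced longitudinal and timelike amplitudes:
$$\begin{aligned}
J=1:&\quad (L,S)=(a_+,a_-),& h_0&=uL-S,& h_t&=L-uS,\\
J=0,2:&\quad (L,S)=(a_-,a_+),& h_0&=L-uS,& h_t&=uL-S .
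\end{aligned} \tag{2.2}$$
The usual helicity amplitudes satisfy $H_{0,t}^2=4Mm\,h_{0,t}^2/(1-u^2)$. We define $h_T$ by $H_+^2+H_-^2=4Mm\,h_T^2$. Appendix A expresses these quantities through the standard form factors.

### 2.2 Decay Distribution

With $y=m_\tau^2/q^2$, the standard decay rate [2] becomes
$$\frac{d\Gamma_\tau}{du}=\Gamma_X\,u^2c^8(1-y)^2\left\{\Big(1+\frac y2\Big)\big[h_0^2+(1-u^2)h_T^2\big]+\frac{3y}2h_t^2\right\}, \tag{2.3}$$
where
$$\Gamma_X=\frac{2G_F^2|V_{cb}|^2m^3(M-m)^5}{3\pi^3(M+m)^3}.$$
We treat light leptons as massless, so their rate $\Gamma_\ell$ follows from $y=0$. Their distribution in $q^2$ and the lepton angle determines $h_0^2$ and $h_T^2$ separately.

Define
$$R^{(1)}=\frac1{\Gamma_\ell}\int_{y<1}(1-y)^2\Big(1+\frac y2\Big)d\Gamma_\ell,\qquad
\|f\|^2=\frac{\Gamma_X}{\Gamma_\ell}\int_{y<1}\frac{3y}2(1-y)^2u^2c^8|f|^2\,du .$$
Then
$$R_X=R^{(1)}+\|h_t\|^2 . \tag{2.4}$$
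Theory is needed only for $h_t$.

## 3 Power Corrections in the HQET Framework

### 3.1 Longitudinal Amplitudes at First Order

Let $\bar\Lambda$ and $\bar\Lambda_X$ be the energies of the light clouds of $B_s$ and $X$. We use
$$\epsilon_Q=\frac1{2m_Q},\quad \Delta=\bar\Lambda_X-\bar\Lambda,\quad \Sigma=\bar\Lambda_X+\bar\Lambda,\quad E=w\bar\Lambda_X-\bar\Lambda,\quad n=\sqrt{8/3}\,s^2c .$$
At leading order $L=s\,\zeta(w)$ for the $\frac12^+$ doublet $(D_{s0}^*,D_{s1}^*)$, and $L=n\,\tau(w)/t$ for the $\frac32^+$ doublet $(D_{s1},D_{s2}^*)$.

The static currents obey
$$(v-v')_\mu\,\bar h_{v'}\gamma^\mu h_v=0,\qquad (v+v')_\mu\,\bar h_{v'}\gamma^\mu\gamma_5h_v=0$$
identically. Kinetic and chromomagnetic insertions therefore change $L$ but do not contribute to $S$.

The remaining power corrections follow by substituting the form factors of appendix A. They give
$$S=\pm\epsilon_c\psi+\epsilon_b\psi_b ,$$
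with the upper sign for $J=1$ and with the functions of table 1.

| $X$ | $\psi$ | $\psi_b$ |
|---|---|---|
| $D_{s0}^*$ | $c\left[\frac{3E\zeta}{w+1}-2(w-1)\zeta_1\right]\equiv cG$ | $-cG_b=\Sigma tL-\psi$ |
| $D_{s1}^*$ | $c\left[\frac{E\zeta}{w+1}-2(w-1)\zeta_1\right]$ | $-cG_b=-\Delta L/t-\psi$ |
| $D_{s1}$ | $n\left[(2w+1)\tau_1+\tau_2-E\tau/s^2\right]$ | $nF_b=-\Delta L/t-\psi$ |
| $D_{s2}^*$ | $n\left[(2w+1)\tau_1+\tau_2\right]$ | $nF_b=\Sigma tL-\psi$ |

*Table 1. Power corrections to $S$. Here $L$ is taken at leading order.*

One-loop matching rescales each current and adds the structures $\frac{\alpha_s}\pi(C_{V_2}v^\mu+C_{V_3}v'^\mu)$ and $\frac{\alpha_s}\pi(C_{A_2}v^\mu+C_{A_3}v'^\mu)\gamma_5$, whose coefficients are known [3]. Projecting them on eq. (2.1), we obtain
$$S=xL+\kappa\psi , \tag{3.1}$$
where
$$\begin{aligned}
J=1:&\quad x=-\frac{\epsilon_b\Delta}t+\frac{\alpha_s}\pi sc\,(C_{V_2}-C_{V_3}),&\kappa&=\epsilon_c-\epsilon_b,\\
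J=0,2:&\quad x=\epsilon_b\Sigma t+\frac{\alpha_s}\pi sc\,(C_{A_2}+C_{A_3}),&\kappa&=-\epsilon_c-\epsilon_b .
\end{aligned} \tag{3.2}$$
A single function $\psi$ per mode thus controls the relation between $h_t$ and $h_0$.

### 3.2 Decomposition by the Spin of the Light Cloud

We use the standard setting of heavy quark sum rules [8–11]. In the static limit, a meson is a product of a heavy spin and a light cloud. The clouds form a Hilbert space that carries a unitary representation of the Lorentz group. IW functions are matrix elements of the boost $U=e^{-i\theta K_z}$, taken here at helicity $\frac12$. For the ground-state cloud, $\langle0|U|0\rangle=c\,\xi(w)$. Hard gluons modify this description at $\mathcal O(\alpha_s)$, which is beyond our order because $\psi$ multiplies $1/m_Q$.

In the rest frame of $X$, the $1/m_c$ correction to the charm field is, up to a sign, $\epsilon_c\gamma_5\,\boldsymbol\sigma\cdot\boldsymbol\pi\,h_{v'}$. Here $\boldsymbol\pi$ is the covariant momentum. After a complete set of states is inserted, the correction to the current becomes $\epsilon_c$ times a leading-order matrix element with an extra $\gamma_5$. The final state in that matrix element is
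$$|Y\rangle=\boldsymbol\sigma\cdot\boldsymbol\pi\,|X\rangle,\qquad \langle Y|Y\rangle=\mathcal E_X\equiv\mu_\pi^2(X)-\mu_G^2(X). \tag{3.3}$$
The same quantity appears in the meson mass, $m=m_c+\bar\Lambda_X+\epsilon_c\mathcal E_X$.

The state $Y$ has spin $J$ and negative parity. It contains clouds $Y_j$ of spin $j=J\mp\frac12$, or only $j=\frac12$ if $J=0$. Their squared norms add up to $\mathcal E_X$. Put
$$\psi_j=\langle Y_j|U|0\rangle .$$
At helicity zero all Clebsch-Gordan coefficients have modulus $1/\sqrt2$, so the phases of the $Y_j$ can be chosen such that $\psi=\sum_j\psi_j$. At helicity one the coefficients select the combination
$$\psi_\perp=\sqrt{\tfrac{J+1}J}\,\psi_{J-1/2}-\sqrt{\tfrac J{J+1}}\,\psi_{J+1/2}.$$
It contributes $\pm\sqrt2\,c\,\epsilon_c\psi_\perp$ to the transverse vector amplitudes $g_{V_1}$, $f_{V_1}$ and $k_V\sinh^2\theta/\sqrt2$. Comparison with appendix A gives
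$$\begin{aligned}
D_{s1}^*:&\quad 2\psi_{1/2}-\psi_{3/2}=\pm E\zeta/c,\\
D_{s1}:&\quad 2\psi_{1/2}-\psi_{3/2}=\pm n\left[3(\tau_1-\tau_2)-2E\tau/s^2\right],\\
D_{s2}^*:&\quad \tfrac23\psi_{5/2}-\psi_{3/2}=\pm n(\tau_1-\tau_2).
\end{aligned} \tag{3.4}$$

The signs are kinematic, and all three are positive. In the first two lines this follows from $\psi_{3/2}(1)=0$, since clouds of different spin are orthogonal. In the third line, $\tau_2$ must cancel from $\psi_{5/2}$, because only the structure $\tau_1v_\sigma v_\lambda$ in the defining matrix element [1] has a spin-$\frac52$ part.

Solving eq. (3.4) together with table 1 gives table 2, where
$$N=(4w-1)\tau_1+5\tau_2,\qquad T=E\tau-\tfrac23s^2\left[(w+2)\tau_1-\tau_2\right].$$

| $X$ | $\psi_{1/2}$ | $\psi_{3/2}$ | $\psi_{5/2}$ | $\psi(1)$ |
|---|---|---|---|---|
| $D_{s0}^*$ | $cG$ | – | – | $\frac32\Delta\zeta(1)$ |
| $D_{s1}^*$ | $\frac13cG$ | $-\frac83s^2c\,\zeta_1$ | – | $\frac12\Delta\zeta(1)$ |
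| $D_{s1}$ | $-\sqrt{8/3}\,cT$ | $\frac13nN$ | – | $-\sqrt{8/3}\,\Delta\tau(1)$ |
| $D_{s2}^*$ | – | $\frac15nN$ | $\frac{12}5nc^2\tau_1$ | $0$ |

*Table 2. Components of $\psi$ with definite cloud spin.*

As a check, components of equal $j$ within a doublet are proportional, as the Wigner-Eckart theorem requires.

### 3.3 Bounds on the Subleading Functions

Let $\rho^2=-\xi'(1)$ and $\sigma^2=\xi''(1)$. Let $P_j$ project on the negative-parity clouds of spin $j$ that are orthogonal to the ground state. Appendix B proves that, for all $w\ge1$,
$$\langle0|U^\dagger P_jU|0\rangle\le p_j\,t^4, \tag{3.5}$$
with
$$p_{1/2}=\tfrac43\left(5\sigma^2-4\rho^2-3\rho^4\right),\qquad p_{3/2}=\tfrac8{15}\left(4\sigma^2-5\rho^2\right),\qquad p_{5/2}=\tfrac{16}5\sigma^2 .$$

Now write $|Y_j\rangle=\psi_j(1)|0\rangle+P_j|Y_j\rangle$. It follows that
$$\psi_j(w)-\psi_j(1)\,c\,\xi(w)=\langle Y_j|P_jU|0\rangle .$$
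By the Schwarz inequality and eq. (3.5), the square of the right side is at most $\langle Y_j|P_j|Y_j\rangle\,p_jt^4$. Moreover $\sum_j\langle Y_j|P_j|Y_j\rangle=\mathcal E_X-\psi(1)^2$. Summing over $j$ gives our first result:
$$\boxed{\ \psi(1)^2+\sum_j\frac{\left[\psi_j(w)-\psi_j(1)\,c\,\xi(w)\right]^2}{p_j\,t^4}\le\mathcal E_X\ } \tag{3.6}$$

Three of its consequences do not involve $\zeta$, $\tau$ or $\bar\Lambda$:
$$|\zeta_1|\le\frac{3}{8c^3}\sqrt{p_{3/2}\mathcal E_{D_{s1}^*}},\qquad
|N|\le\frac1{c^3}\sqrt{\frac{27}8p_{3/2}\mathcal E_{D_{s1}}},\qquad
|\tau_1|\le\frac1{c^5}\sqrt{\frac5{24}\sigma^2\mathcal E_{D_{s2}^*}}. \tag{3.7}$$

A second use of the Schwarz inequality in eq. (3.6) gives
$$|\psi(w)-\psi(1)\,c\,\xi(w)|\le r_X\,t^2,\qquad r_X^2=\mathcal E_X\sum_jp_j , \tag{3.8}$$
where the sum runs over the spins present for $X$. For $D_{s1}^*$, the component $\psi_{1/2}$ is one third of that for $D_{s0}^*$. We therefore use the alternative constant
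$$r_{D_{s1}^*}=\tfrac13r_{D_{s0}^*}+\sqrt{p_{3/2}\mathcal E_{D_{s1}^*}} .$$

### 3.4 Inputs and Comparison with Existing Fits

For a strange spectator, ref. [13] finds $\rho^2=1.13$ and $\sigma^2=2.01$. These give
$$(p_{1/2},p_{3/2},p_{5/2})=(2.27,\ 1.27,\ 6.43).$$
As a variation we take the upper ends of both quoted ranges, $\rho^2=1.38$ and $\sigma^2=2.68$. Following refs. [2, 4], we use $\bar\Lambda=0.49$ GeV, $\bar\Lambda_X=0.77$ GeV and $0.90$ GeV for the two doublets, $m_c=1.273$ GeV and $m_b=4.183$ GeV. Meson masses, the $B_s$ lifetime and $|V_{cb}|$ are those of ref. [4].

We estimate $\mathcal E_X$ from the mass formula, starting from $\mu_\pi^2(B_s)=0.58(11)$ GeV$^2$ [14].

1. The $\frac32^+$ doublet has a spin-averaged excitation energy of $480$ MeV for charm and $432$ MeV for bottom. The difference adds $0.18$ GeV$^2$ to $\mu_\pi^2$. With the $34$ MeV hyperfine splitting, $\mathcal E_{D_{s1}}\simeq0.70$ GeV$^2$ and $\mathcal E_{D_{s2}^*}\simeq0.79$ GeV$^2$.
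2. For the $\frac12^+$ doublet the energies are $348$ MeV and, from lattice QCD [15], about $337$ MeV. With the $142$ MeV splitting, $\mathcal E_{D_{s0}^*}\simeq0.35$ GeV$^2$ and $\mathcal E_{D_{s1}^*}\simeq0.71$ GeV$^2$.

Only upper limits are needed. We adopt $\mathcal E_{D_{s0}^*}\le0.6$ GeV$^2$ and $\mathcal E_X\le1$ GeV$^2$ for the other modes. All numerical bounds below are conditional on these inputs.

| At $w=1$, in GeV | Bound on modulus | With the variation | Fit of [4] | Central value of [3] |
|---|---|---|---|---|
| $\zeta_1$ | $0.42$ | $0.54$ | $0.951(154)$ | $0.42$ |
| $\tau_1$ | $0.65$ | $0.75$ | $0.25(25)$ | $-0.35$ |
| $3\tau_1+5\tau_2$ | $2.1$ | $2.6$ | $-3(7)$ | $9.1$ |

*Table 3. The bounds (3.7) and existing fits.*

The value of $\zeta_1$ in ref. [4] exceeds the bound by $3.4$ times its error, or $2.7$ times with the variation. Its central value would require $\mathcal E_{D_{s1}^*}\ge5$ GeV$^2$. That number is indeed $\zeta_1$ and not $\zeta_1/\zeta$: the first reading reproduces the quoted $f_+(0)\simeq0.11$, whereas the second gives $0.26$.

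The allowed range of $3\tau_1+5\tau_2$ is about one third of the $1\sigma$ range of ref. [4]. The central value of ref. [3] lies far outside it, although its fit error is large. That fit concerns a light spectator, for which $\rho^2$ and $\sigma^2$ are almost the same [13].

## 4 Predictions within the Standard Model

### 4.1 Two-Sided Bounds on the Ratios

Eliminating $L$ and $S$ from eqs. (2.2) and (3.1) gives $h_t=k\,h_0+\gamma\,\psi$, with
$$\begin{aligned}
J=1:&\quad k=\frac{1-ux}{u-x},&\gamma&=\frac{(\epsilon_c-\epsilon_b)(1-u^2)}{u-x},\\
J=0,2:&\quad k=\frac{u-x}{1-ux},&\gamma&=\frac{(\epsilon_c+\epsilon_b)(1-u^2)}{1-ux}.
\end{aligned} \tag{4.1}$$
The denominators are positive in the physical region. Define
$$\bar h_t=k\,h_0+\gamma\,\psi(1)\,c\,\xi(w). \tag{4.2}$$

This function is fixed by light-lepton data. The normalization $\zeta(1)$ or $\tau(1)$ in $\psi(1)$ is needed only at leading order, and we choose it positive. The sign of $h_0$ is that of its leading-order expression away from zero recoil, continued smoothly through any zero.

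By eq. (3.8), $|h_t-\bar h_t|\le r_X\gamma t^2$ at every $q^2$. The triangle inequality for the norm in eq. (2.4) now gives our second result:
$$\boxed{\ \left|\sqrt{R_X-R^{(1)}}-\|\bar h_t\|\right|\le\delta_X,\qquad \delta_X=r_X\,\|\gamma t^2\|\ } \tag{4.3}$$

No subleading IW function appears in eq. (4.3), and no shape has been assumed for $\zeta$ or $\tau$. The width $\delta_X$ depends on the light-lepton data only through the branching fraction $\mathcal B_\ell$. In the order $D_{s0}^*,D_{s1}^*,D_{s1},D_{s2}^*$, we find
$$\delta_X^2\,\mathcal B_\ell\simeq(11,\ 4.7,\ 4.1,\ 19)\times10^{-7}. \tag{4.4}$$
Here and below, the numbers omit the $\alpha_s$ terms and use the quadrature of appendix C.

### 4.2 Size of the Intervals

As a stand-in for data, we take the central leading functions of ref. [4],
$$\zeta=0.416+0.570\,(w-1),\qquad \tau=0.809-1.561\,(w-1). \tag{4.5}$$
We set $\xi=c^{-4\rho^2}$, omit Lagrangian insertions, and choose $(\zeta_1,\tau_1,\tau_2)=(0.25,\,0.2,\,-0.1)$ GeV, which satisfies eq. (3.6). This model supplies only the light-lepton input to eq. (4.3).

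| | $D_{s0}^*$ | $D_{s1}^*$ | $D_{s1}$ | $D_{s2}^*$ |
|---|---|---|---|---|
| $r_X$ (GeV) | 1.17 | 1.52 | 1.88 | 2.78 |
| $10^3\,\mathcal B_\ell$ | 3.5 | 1.7 | 6.2 | 3.8 |
| $R^{(1)}$ | 0.039 | 0.037 | 0.085 | 0.060 |
| $\lVert\bar h_t\rVert$ | 0.143 | 0.123 | 0.170 | 0.081 |
| $\delta_X$ | 0.018 | 0.017 | 0.008 | 0.022 |
| Allowed $R_X$ | 0.055–0.065 | 0.048–0.057 | 0.111–0.117 | 0.064–0.071 |
| **Relative half-width** | **9%** | **8%** | **2.4%** | **5%** |
| With the variation | 10% | 10% | 3% | 6% |
| $1\sigma$ error in [4] | 13% | 11% | 5% | 14% |

*Table 4. The bound (4.3) for a representative light-lepton distribution.*

In every mode the worst-case half-width is below the error in eq. (1.1). The two quantities have different meanings, however. Ours covers all allowed subleading functions, and the experimental error of the light-lepton distribution must be added to it. The error of ref. [4] includes present data errors but holds its model assumptions fixed.

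Our relative width grows roughly as $\mathcal B_\ell^{-1/2}$. For $D_{s0}^*$ it would exceed $13\%$ if $\mathcal B_\ell$ were below about $1.5\times10^{-3}$.

The $D_{s1}$ interval lies well above $0.073(4)$, and this shift is not caused by our bounds. Direct integration of the central HQET form factors of ref. [4] also gives $0.11$. The lower value appears after the $z$-fit of that work, which moves $V_0(0)$ from $-0.39$ to $-0.61$.

### 4.3 The $\frac12^+$ Doublet with Allowed $\zeta_1$

For the function $\zeta$ in eq. (4.5) and a constant $\zeta_1$ in GeV, eq. (2.3) gives
$$R_{D_{s0}^*}\simeq\frac{3.50-3.63\,\zeta_1+1.03\,\zeta_1^2}{61.6-86.1\,\zeta_1+30.9\,\zeta_1^2},\qquad
R_{D_{s1}^*}\simeq\frac{1.01+0.58\,\zeta_1+0.20\,\zeta_1^2}{17.5+19.2\,\zeta_1+8.0\,\zeta_1^2}.$$
At $\zeta_1=0.951$ these ratios are $0.13$ and $0.040$. The first is large because its denominator nearly cancels.

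The limit $w\to1$ of eq. (3.6) for $D_{s0}^*$ requires $|0.83-2\zeta_1|\le0.57$. Together with table 3, this leaves $0.13\le\zeta_1\le0.42$, and hence
$$0.060\le R_{D_{s0}^*}\le0.070,\qquad 0.048\le R_{D_{s1}^*}\le0.054 . \tag{4.6}$$

We have not repeated the fit, and eq. (4.6) depends on the slope of $\zeta$. For example, a constant $\zeta=0.416$ with $0\le\zeta_1\le0.42$ gives $R_{D_{s0}^*}$ between $0.08$ and $0.12$. A measured spectrum removes this dependence through eq. (4.3).

## 5 Sensitivity to Scalar New Physics

Consider the operators $(\bar c_Lb_R)(\bar\tau_R\nu_L)$ and $(\bar c_Rb_L)(\bar\tau_R\nu_L)$, with coefficients $C_{S_1}$ and $C_{S_2}$ normalized to the SM operator. By the quark equations of motion, their only effect is the replacement $h_t\to(1+gq^2)h_t$, where
$$g=\frac{C_{S_1}+C_{S_2}}{m_\tau(m_b-m_c)}\quad(J=1),\qquad g=\frac{C_{S_1}-C_{S_2}}{m_\tau(m_b+m_c)}\quad(J=0,2).$$
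The argument of section 4.1 then gives, for any complex couplings,
$$\left|\sqrt{R_X-R^{(1)}}-\big\|(1+gq^2)\bar h_t\big\|\right|\le r_X\big\|(1+gq^2)\gamma t^2\big\| . \tag{5.1}$$

Table 5 evaluates this bound for $D_{s1}$ at two benchmark points of ref. [4], using the distribution of section 4.2.

| Scenario | $C_{S_1}+C_{S_2}$ | Allowed $R_{D_{s1}}$ | Tension in [4] |
|---|---|---|---|
| SM | $0$ | 0.111–0.117 | – |
| One real scalar operator | $0.128$ | 0.119–0.126 | $0.7\sigma$ |
| Two Higgs Doublet Model | $-1.37$ | 0.092–0.093 | $2.1\sigma$ |

*Table 5. Scalar benchmarks at their central couplings. The tensions of ref. [4] also include the errors of the couplings and of the spectrum.*

The three intervals are disjoint. For this light-lepton distribution, no allowed first-order power correction can make the SM reproduce either benchmark. The tensor form factors contain the same IW functions [3], so eq. (3.6) constrains them too. We have not derived the corresponding intervals for $R_X$.

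## 6 Conclusion

The subleading functions $\zeta_1$, $\tau_1$ and $\tau_2$ obey the inequality (3.6) at every recoil. With present inputs, it excludes the parameter point behind the $\frac12^+$ predictions of ref. [4] and narrows the range of $3\tau_1+5\tau_2$ by about a factor of three.

The same inequality gives two-sided bounds on all four ratios $R_{D_s^{**}}$, in the SM and with scalar NP. They hold at the same order as existing predictions, without assumptions about form factor shapes, chromomagnetic terms or $SU(3)$ symmetry. Measured light-lepton distributions will fix the positions of the intervals. Second-order power corrections remain uncontrolled, and they may matter at the precision reached for $D_{s1}$.

## A HQET Form Factors

We use the form factors of refs. [1, 3]. For $J=0$ one has $a_+=c\,g_+$, $a_-=s\,g_-$ and $h_T=0$. For the other modes, let $(F_1,F_2,F_3,F_4)$ stand for $(g_{V_1},g_{V_2},g_{V_3},g_A)$, $(f_{V_1},f_{V_2},f_{V_3},f_A)$ or $(k_{A_1},k_{A_2},k_{A_3},k_V)$. Inserting the longitudinal polarization vector $(wv'-v)/\sinh\theta$ gives
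$$a_+=\mathcal N_J\,sc^2\left[\frac{F_1}{w+1}+F_2+F_3\right],\qquad a_-=\mathcal N_J\,s^2c\left[-\frac{F_1}{w-1}+F_2-F_3\right].$$
Here $\mathcal N_1=-1$ is a phase choice and $\mathcal N_2=\sqrt{2/3}\sinh\theta$. The transverse amplitude is $h_T^2=\frac12(F_1^2+F_4^2\sinh^2\theta)$, multiplied by $\frac12\sinh^2\theta$ for $J=2$.

Define
$$G_b=G-t^2\Sigma\zeta,\qquad F_b=\Sigma\tau-(2w+1)\tau_1-\tau_2,$$
$$Z=\frac{\epsilon_cE\zeta}{w+1}-\epsilon_bG_b,\qquad W=4E\tau-3(w-1)(\tau_1-\tau_2).$$
Apart from the Lagrangian insertions and $\alpha_s$ terms treated in section 3.1, the published results are as follows.

For $D_{s0}^*$,
$$g_+=-\epsilon_cG-\epsilon_bG_b,\qquad g_-=\zeta .$$

For $D_{s1}^*$,
$$g_{V_1}=(w-1)\zeta+(w+1)Z,\quad g_{V_2}=2\epsilon_c\zeta_1,\quad g_{V_3}=-\zeta-Z-2\epsilon_c\zeta_1,\quad g_A=\zeta+Z .$$

For $D_{s1}$,
$$\begin{aligned}
\sqrt6f_{V_1}&=(1-w^2)(\tau+\epsilon_bF_b)-\epsilon_c(w+1)W,\\
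\sqrt6f_{V_2}&=-3(\tau+\epsilon_bF_b)-\epsilon_cN,\\
\sqrt6f_{V_3}&=(w-2)\tau+\epsilon_b(w+2)F_b+\epsilon_c\left[4E\tau+(w+2)\tau_1+(3w+2)\tau_2\right],\\
\sqrt6f_A&=-(w+1)\tau-\epsilon_b(w-1)F_b-\epsilon_cW .
\end{aligned}$$

For $D_{s2}^*$,
$$\begin{aligned}
k_V&=-\tau-\epsilon_bF_b-\epsilon_c(\tau_1-\tau_2),&
k_{A_1}&=-(w+1)\tau-(w-1)\left[\epsilon_bF_b+\epsilon_c(\tau_1-\tau_2)\right],\\
k_{A_2}&=-2\epsilon_c\tau_1,&
k_{A_3}&=\tau+\epsilon_bF_b-\epsilon_c(\tau_1+\tau_2).
\end{aligned}$$

## B Proof of the Excitation Bound (3.5)

The irreducible unitary representations of $SL(2,\mathbb C)$ that contain spin $\frac12$ form a principal series with a real label $\nu$ [10, 16]. The state $|0\rangle$ thus defines a probability measure in $\nu$, whose averages we write as $\langle\cdot\rangle$.

In one representation, the boost matrix element from spin $\frac12$ to spin $l+\frac12$ is $N_l(\phi_l+i\tilde\phi_l)$, up to a constant phase. With $F={}_2F_1$,
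$$\phi_l=\frac{t^l}{c^2}F\big(i\nu,-i\nu;l+\tfrac32;-s^2\big),\qquad
\tilde\phi_l=\frac{2\nu\,t^{l+1}}{2l+3}F\big(1+i\nu,1-i\nu;l+\tfrac52;-s^2\big).$$
These are the regular radial eigenfunctions of the Dirac operator on hyperbolic three-space [17], after Euler's transformation. The generator has matrix elements $|\langle j|K_z|j-1\rangle|^2=(j^2-\frac14)(j^2+\nu^2)/(4j^2)$ [16]. Matching the leading power of $\theta$ fixes
$$N_l^2=(l+1)\prod_{i=1}^l\left[1+\frac{\nu^2}{(i+\frac12)^2}\right].$$

Since $K_z$ is odd under parity, the negative-parity part of $U|0\rangle$ is $\cos(\theta K_z)|0\rangle$. This selects the functions that are even in $\theta$, namely $\phi_0$, $\tilde\phi_1$ and $\phi_2$. Hence $c\,\xi=\langle\phi_0\rangle$. For $j=\frac12,\frac32,\frac52$, the left side of eq. (3.5) equals
$$\operatorname{Var}\phi_0,\qquad \langle N_1^2\tilde\phi_1^2\rangle,\qquad \langle N_2^2\phi_2^2\rangle .$$
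Expanding $\xi$ to second order in $w-1$ gives
$$3\rho^2=\big\langle\nu^2+\tfrac94\big\rangle,\qquad 15\sigma^2=\big\langle(\nu^2+\tfrac94)(\nu^2+\tfrac{25}4)\big\rangle. \tag{B.1}$$

For $d'>d>0$, Bateman's integral expresses $F(a,b;d';-s^2)$ as the average of $F(a,b;d;-\lambda s^2)$ over $0<\lambda<1$, with weight proportional to $\lambda^{d-1}(1-\lambda)^{d'-d-1}$. Setting $\sinh^2(\theta'/2)=\lambda s^2$, one has
$$F\big(i\nu,-i\nu;\tfrac12;-\lambda s^2\big)=\cos\nu\theta',\qquad
F\big(1+i\nu,1-i\nu;\tfrac32;-\lambda s^2\big)=\frac{\sin\nu\theta'}{\nu\sinh\theta'} .$$
Both have modulus at most one. The same is therefore true of the hypergeometric factors in $\phi_l$ and $\tilde\phi_l$. With eq. (B.1),
$$\langle N_1^2\tilde\phi_1^2\rangle\le\tfrac{32}{225}\big\langle\nu^2(\nu^2+\tfrac94)\big\rangle t^4=p_{3/2}t^4,\qquad
\langle N_2^2\phi_2^2\rangle\le\langle N_2^2\rangle t^4=p_{5/2}t^4 .$$

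For the variance, note that
$$\left|\frac{\partial\cos\nu\theta'}{\partial(\nu^2)}\right|\le\frac{\theta'^2}2\le2\lambda s^2 .$$
The mean of $\lambda$ is $\frac13$ for $d=\frac12$ and $d'=\frac32$. Thus $\phi_0$ is a Lipschitz function of $\nu^2$ with constant $\frac23t^2$. A variance is half the mean squared difference of two independent samples, so
$$\operatorname{Var}\phi_0\le\tfrac49t^4\operatorname{Var}(\nu^2)=p_{1/2}t^4 .$$
This proves eq. (3.5). The conditions $p_{1/2}\ge0$ and $p_{3/2}\ge0$ reproduce the curvature bounds of ref. [9].

## C Evaluation of the Integrals

The integrals in sections 4 and 5 were evaluated by hand with three-point Gaussian rules.

For light leptons, the weight function is $u^2$ on $[0,1]$. The nodes are $u=0.406,\,0.742,\,0.949$, with weights $0.0629,\,0.1538,\,0.1166$.

For the tau, put $z=u/u_\tau$, where $u_\tau$ corresponds to $q^2=m_\tau^2$. The weight function is $z^2(1-z^2)^2$. The nodes are $z^2=0.110,\,0.394,\,0.732$, with weights $\frac8{105}(0.365,\,0.507,\,0.128)$.

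The two rules agree to about $1\%$ on the $D_{s0}^*$ tau rate. The tabulated values are approximate evaluations of the analytic bounds (4.3) and (5.1).

## References

[1] A. K. Leibovich, Z. Ligeti, I. W. Stewart and M. B. Wise, hep-ph/9705467.

[2] F. U. Bernlochner and Z. Ligeti, arXiv:1606.09300.

[3] F. U. Bernlochner, Z. Ligeti and D. J. Robinson, arXiv:1711.03110.

[4] K. Jain, T. Kumar, B. Mawlong and S. Sahoo, arXiv:2607.02276.

[5] M.-Q. Huang and Y.-B. Dai, hep-ph/9909307.

[6] N. Gubernari, A. Khodjamirian, R. Mandal and T. Mannel, arXiv:2309.10165.

[7] M. Endo, S. Iguro and S. Mishima, arXiv:2604.27970.

[8] I. Bigi, M. Shifman, N. Uraltsev and A. Vainshtein, hep-ph/9405410.

[9] A. Le Yaouanc, L. Oliver and J.-C. Raynal, hep-ph/0307197.

[10] A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:1407.1001.

[11] F. Jugeau, A. Le Yaouanc, L. Oliver and J.-C. Raynal, hep-ph/0407176 and hep-ph/0510178.

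[12] D. S. Hwang and D.-W. Kim, hep-ph/9806242; G. Isidori and O. Sumensari, arXiv:2007.08481.

[13] M. Bordone, N. Gubernari, D. van Dyk and M. Jung, arXiv:1912.09335, table II.

[14] M. Bordone, B. Capdevila and P. Gambino, arXiv:2107.00604; M. Bordone and P. Gambino, arXiv:2203.13107.

[15] C. B. Lang, D. Mohler, S. Prelovsek and R. M. Woloshyn, arXiv:1501.01646.

[16] M. A. Naimark, *Linear Representations of the Lorentz Group*, Pergamon (1964).

[17] R. Camporesi and A. Higuchi, gr-qc/9505009.
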